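\documentclass{article}
\title{On the Gauss Sum of a Factorizable Hopf Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\newcounter{num}
\newenvironment{pflist}{\begin{list}{(\arabic{num})}{\usecounter{num}
\leftmargin0cm \itemindent5pt}}{\end{list}}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{pf}{Proof}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand\ot{\otimes}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
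\newcommand\bC{{\mathbf C}}
\newcommand\bP{{\mathbf P}}
\newcommand\bD{{\mathbf D}}
\newcommand\bM{{\mathbf M}}
\newcommand\tS{\tilde{\mathbf S}}
\newcommand\tl{\tilde{\lambda}}
\newcommand\fp{{\mathfrak p}}
\newcommand\one{{\mathbf 1}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
By passing to a core on which the R-matrix is nondegenerate, we show that the
dimension of a semisimple factorizable Hopf algebra contains the prime~$2$ to an
even power, and that its Gauss sum is the Gauss sum of a bicharacter on an
abelian group of the same order. In particular, its central charge is always even.
\end{abstract}

\section*{Introduction}
A semisimple factorizable Hopf algebra of dimension~$n$ over an algebraically
closed field of characteristic zero has two Gauss sums~$\tau$ and~$\tau^-$, the
traces of the inverse Drinfel'd element and of the Drinfel'd element in the
regular representation. Their product is~$n$. Over the complex numbers, the
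equation $\tau = \sqrt{n}\, e^{2\pi i c/8}$ defines the central charge~$c$
modulo~$8$. Sommerh\"auser and Zhu proved that~$c$ is always an integer. For
odd~$n$, they also proved that $\tau^- = (-1)^{(n-1)/2}\tau$, so that~$c$ is even
in this case (cf.~\cite{SZ}). Their work left open the question whether~$c$ is
also even when~$n$ is even. The general properties of modular data cannot decide
this: The integrality of~$c$ holds for all integral modular categories
(cf.~\cite{DLN}), but among these is the semion category, which has $n=2$,
$\tau = 1+i$, and $c=1$. We answer the question affirmatively, and in fact
determine all dimensions and all Gauss sums that occur. If $n = 2^e m$ with~$m$
odd, we show that
\[ e \text{ is even} \qquad \text{and} \qquad \tau^2 = (-1)^{(m-1)/2}\, n \]
For $n>1$, there are no further restrictions.

Our strategy has a parallel in the article~\cite{KS} of Kashina and Sommerh\"auser
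on cores in Yetter-Drinfel'd Hopf algebras. They produce the coaction from the
action by means of an R-matrix, which they choose to be nondegenerate, so that
each of the two structures determines the other. They then analyze their
examples through a smaller Hopf algebra, the core, and find that a nontrivial
symmetry survives on it. We work with an arbitrary factorizable
R-matrix in place of a bicharacter. Turning actions into coactions leads to a
smaller Hopf algebra as long as the R-matrix is degenerate. When this process
stops, the two coactions that come from the R-matrix and from its reverse differ
by an automorphism, and this automorphism moves every nontrivial simple module.
We call the resulting Hopf algebra the core by analogy; it is not a special case
of the notion in~\cite{KS}, and no theorem from there is needed.

Section~\ref{Sec:Prelim} collects the facts that we use and treats the example
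of bicharacters. In Section~\ref{Sec:Core}, we construct the core and its
automorphism. In Section~\ref{Sec:Galois}, we show that this automorphism never
agrees, on a nontrivial simple module, with a Galois automorphism that fixes the
roots of unity of odd order. In Section~\ref{Sec:Gauss}, we write the Gauss sum
as a determinant weighted by the automorphism, and deduce the main theorem. We
end with a conjecture that would explain the theorem structurally.

Several ingredients have classical models. The first step of our reduction is
Radford's description of minimal quasitriangular Hopf algebras
(cf.~\cite{RadMin}), combined with M\"uger's factorization theorem
(cf.~\cite{MuMod}). The automorphism is the analogue of the Cayley transform of a
classical r-matrix used by Belavin and Drinfel'd (cf.~\cite{BD}). Determinants
were used to evaluate Gauss sums by Schur (cf.~\cite{Schur}), and to restrict
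central charges by Anderson, Moore, and Vafa (cf.~\cite{AM}, \cite{V}); our formula
for the Galois action on~$\tau$ is a relative of Zolotarev's lemma. The block of
the S-matrix that appears in Section~\ref{Sec:Galois} is a crossed S-matrix of
the kind studied in~\cite{Desh}.

Throughout, the base field~$K$ is algebraically closed of characteristic zero.
Hopf algebras and modules are finite-dimensional, and modules are left modules.
A semisimple Hopf algebra is then cosemisimple, and its antipode~$S$ is an
involution (cf.~\cite{LR1}, \cite{LR2}). We write
$\Delta(h) = h_{(1)} \ot h_{(2)}$ for the coproduct, $\one$ for the trivial
module, and~$d_X$ for the dimension of a module~$X$. Simple modules are
identified with their isomorphism classes. If~$\beta$ is a permutation of a
finite set~$I$, then~$\bP_\beta$ is the endomorphism of~$K^I$ that maps the
basis vector~$e_X$ to~$e_{\beta X}$. Statements carry the number of the
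paragraph that contains them.

\section{Preliminaries} \label{Sec:Prelim}
\subsection[R-matrices]{} \label{RMat}
In this section, $H$ is a semisimple Hopf algebra of dimension~$n$ with an
R-matrix $R = \sum_{i=1}^r a_i \ot b_i$. This means that~$R$ is invertible and
satisfies
\[\Delta^{\mathrm{op}}(h) R = R \Delta(h) \qquad
(\Delta \ot \id)(R) = R_{13} R_{23} \qquad (\id \ot \Delta)(R) = R_{13} R_{12}\]
(cf.~\cite{M}, Sec.~10.1). We have $R^{-1} = (S \ot \id)(R) = (\id \ot S)(R)$,
and $R' := R_{21}^{-1}$ is also an R-matrix. We choose~$r$ minimal, so that
the~$a_i$ are linearly independent, as are the~$b_i$, and call~$r$ the rank
of~$R$. By the last two axioms, the map
\[\ell_R \colon H^* \to H,~p \mapsto \sum_{i=1}^r p(a_i)\, b_i\]
is an algebra homomorphism and a coalgebra antihomomorphism.

\begin{defn}
We call~$R$ nondegenerate if $r=n$, i.e., if~$\ell_R$ is bijective. We call~$H$
factorizable if the Drinfel'd map
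$H^* \to H,~p \mapsto (p \ot \id)(R_{21}R)$ is bijective.
\end{defn}

As in~\cite{KS}, Par.~1.3, an $H$-module~$X$ becomes a left-left
Yetter-Drinfel'd module~$X^+$ via the coaction
\[x \mapsto \sum_{i=1}^r b_i \ot a_i.x\]
and $X \mapsto X^+$ is a braided monoidal functor. If we use~$R'$ instead
of~$R$, we get a second Yetter-Drinfel'd module~$X^-$.

For an automorphism~$\varphi$ of~$H$, we denote by~$\varphi X$ the module~$X$
with the action pulled back along~$\varphi^{-1}$. For a Yetter-Drinfel'd module,
we also push the coaction forward along~$\varphi$. If
$(\varphi \ot \varphi)(R) = R$, then $\varphi(X^\pm) = (\varphi X)^\pm$.

\subsection[Modular data]{} \label{ModData}
From now on, $H$ is factorizable. Let~$I$ be the set of its simple modules. The
Drinfel'd element $u = \sum_i S(b_i) a_i$ is central, and its inverse
$u^{-1} = \sum_i b_i a_i$ acts on $X \in I$ by a scalar~$\theta_X$. Note that
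$d_X \theta_X$ is the trace of the braiding on $X \ot X$. The Gauss sums are
\[\tau := \sum_{X \in I} d_X^2 \theta_X \qquad \qquad
\tau^- := \sum_{X \in I} d_X^2 \theta_X^{-1}\]
Let~$\bS_{XY}$ be the trace of~$R_{21}R$ on $X^* \ot Y$, let~$\bT$ be the
diagonal matrix with entries~$\theta_X$, and let~$\bC$ be the permutation matrix
of $X \mapsto X^*$. A semisimple quasitriangular Hopf algebra is factorizable if
and only if its module category is modular (cf.~\cite{Tak}). Therefore, $\bS$ is
symmetric, the~$\theta_X$ are roots of unity, $\tau \tau^- = n$, and
\begin{equation} \label{ModRel}
\bS^2 = n \bC \qquad \qquad (\bS\bT)^3 = \tau \bS^2
\end{equation}
(cf.~\cite{BK}, Sec.~3.1). Moreover, the functions
$\lambda_X(Y) := \bS_{XY}/d_X$ are exactly the characters of the Grothendieck
ring, each of them listed once. They satisfy $\lambda_X(Y^*) = \lambda_{X^*}(Y)$
and the orthogonality relations
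\begin{equation} \label{Orth}
\sum_{Y \in I} \lambda_X(Y) \lambda_{X'}(Y^*) = \delta_{X,X'} \frac{n}{d_X^2}
\end{equation}

We will use the following three results.
\begin{enumerate}
\item[(A)]
The Yetter-Drinfel'd modules over a semisimple Hopf algebra~$L$ form the braided
category of modules over the Drinfel'd double~$D(L)$. The double is semisimple
and factorizable, its dimension is $(\dim L)^2$, and its Gauss sum is $\dim L$
(cf.~\cite{MuDouble}, Thm.~1.2).

\item[(B)]
The simple Yetter-Drinfel'd modules over the factorizable Hopf algebra~$H$ are
the modules $X^+ \ot Y^-$ for $X,Y \in I$, and these are pairwise
nonisomorphic. The double braiding of~$X^+$ and~$Y^-$ is the identity
(cf.~\cite{MuDouble}, Thm.~7.10).

\item[(C)]
If a fusion subcategory~$\mathcal C$ of a modular category~$\mathcal Z$ is
modular, then its centralizer~$\mathcal C'$ is modular, and~$\mathcal Z$ is
equivalent to $\mathcal C \boxtimes \mathcal C'$ as a ribbon category
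(cf.~\cite{MuMod}, Thm.~4.2).
\end{enumerate}

\subsection[The Galois action]{} \label{GalAct}
The numbers~$\lambda_X(Y)$ are algebraic integers, being eigenvalues of integer
matrices, and they lie in the field $\Q^{\mathrm{ab}} \subset K$ generated by all
roots of unity (cf.~\cite{CG}; \cite{EGNO}, Thm.~8.14.7). An
automorphism~$\gamma$ of~$\Q^{\mathrm{ab}}$ permutes the characters of the
Grothendieck ring, so that we can define $\gamma X \in I$ by
$\lambda_{\gamma X} = \gamma \circ \lambda_X$. Clearly, $\gamma \one = \one$.
Applying~$\gamma$ to~(\ref{Orth}), we see that $d_{\gamma X} = d_X$. Since~$\bS$
is symmetric, this gives
\begin{equation} \label{GalSym}
\gamma(\bS_{XY}) = \bS_{\gamma X, Y} = \bS_{X, \gamma Y}
\end{equation}
An automorphism~$\varphi$ of~$H$ that preserves~$R$ satisfies
$\bS_{\varphi X, \varphi Y} = \bS_{XY}$ and $\theta_{\varphi X} = \theta_X$. Its
action on~$I$ therefore commutes with the Galois action.

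We denote by~$\Gamma$ the group of those automorphisms of~$\Q^{\mathrm{ab}}$ that
fix all roots of unity of odd order. Its image in the Galois group of any
cyclotomic number field is a $2$-group, so that~$\Gamma$ acts on~$I$ by
permutations of $2$-power order. We fix a maximal ideal~$\fp$ of the ring of
cyclotomic integers that contains~$2$. If $\gamma \in \Gamma$ and~$\zeta$ is a
root of unity, then $\gamma(\zeta)/\zeta$ has $2$-power order and is therefore
congruent to~$1$ modulo~$\fp$. Consequently, every cyclotomic integer~$z$
satisfies
\begin{equation} \label{Inertia}
\gamma(z) \equiv z \pmod{\fp} \qquad \text{for all } \gamma \in \Gamma
\end{equation}

\subsection[Bicharacters]{} \label{Bichar}
A bicharacter~$b$ on a finite abelian group~$G$ gives the R-matrix
$\sum_{x,y \in G} b(x,y)\, e_x \ot e_y$ for the algebra~$K^G$ of functions
on~$G$. The resulting Hopf algebra is factorizable if and only if the
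bicharacter $b(x,y)b(y,x)$ is nondegenerate, and its Gauss sum is
$\sum_{x \in G} b(x,x)$.

\begin{lem}
Suppose that $n = 2^e m > 1$, where~$e$ is even and~$m$ is odd. Then both square
roots of $(-1)^{(m-1)/2} n$ are Gauss sums of factorizable Hopf algebras of this
form with $|G| = n$.
\end{lem}
\begin{pf}
For an odd prime~$p$, a primitive $p$-th root of unity~$\zeta$, and
$t \in \Z_p \setminus \{0\}$, the bicharacter $b(x,y) = \zeta^{txy}$ on~$\Z_p$
gives a classical quadratic Gauss sum. Its square is $(-1)^{(p-1)/2} p$, and it
changes its sign if~$t$ is multiplied by a nonsquare. On $\Z_2 \times \Z_2$, the
bicharacters
\[(-1)^{x_1 y_2} \qquad \text{and} \qquad (-1)^{x_1 y_2 + x_1 y_1 + x_2 y_2}\]
give the Gauss sums~$2$ and~$-2$. All of these examples are factorizable, and
Gauss sums are multiplicative under direct products.
\qed
\end{pf}

\section{The core} \label{Sec:Core}
\subsection[The complement]{} \label{Compl}
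In this section, $H$ is a semisimple factorizable Hopf algebra of dimension~$n$
with Gauss sum~$\tau$, whose R-matrix~$R$ has rank~$r$. The coaction of a
module~$X^+$ does not involve all of~$H$, but only the image~$L$ of~$\ell_R$.
This image is a Hopf subalgebra of dimension~$r$ with basis $b_1,\ldots,b_r$,
and it is semisimple. We therefore lose nothing if we regard~$X^+$ as a
Yetter-Drinfel'd module over~$L$:

\begin{prop}
There is a factorizable quotient~$H_1$ of~$D(L)$ whose dimension~$n_1$ and whose
Gauss sum~$\tau_1$ satisfy
\[n n_1 = r^2 \qquad \qquad \tau \tau_1 = r\]
\end{prop}
\begin{pf}
\begin{pflist}
\item
A linear map from~$X^+$ to~$Y^+$ is $L$-linear if and only if it commutes with
all~$b_i$. Because the~$b_i$ are linearly independent, it is colinear if and
only if it commutes with all~$a_i$. The subalgebra generated by the~$a_i$ and
the~$b_i$ contains the image of the Drinfel'd map, and is therefore equal
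to~$H$. This shows that $X \mapsto X^+$ is a fully faithful braided monoidal
functor from the $H$-modules to the Yetter-Drinfel'd modules over~$L$. It
preserves dimensions and traces of braidings, and hence the scalars~$\theta_X$.
Its image~$\mathcal C$ is thus a modular fusion subcategory of the category of
$D(L)$-modules, with dimension~$n$ and Gauss sum~$\tau$.

\item
Like every fusion subcategory, the centralizer~$\mathcal C'$ is the module
category of a quotient Hopf algebra~$H_1$ of~$D(L)$, which we endow with the
image of the R-matrix. By~(C), $H_1$ is factorizable, and the dimension and the
Gauss sum of~$D(L)$ are~$n n_1$ and~$\tau \tau_1$. The assertion now follows
from~(A).
\qed
\end{pflist}
\end{pf}

\subsection[The definition of the core]{} \label{CoreDef}
If~$R$ is degenerate, we have $r<n$ and therefore $n_1 = r^2/n < n$. We can then
apply the same construction to~$H_1$. Since the dimension drops in every step,
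we reach a nondegenerate R-matrix after finitely many steps.

\begin{defn}
The core of~$H$ is the first Hopf algebra in the sequence $H, H_1, H_2, \ldots$
whose R-matrix is nondegenerate.
\end{defn}

The two properties of the Gauss sum that we aim at can be tested on the core:

\begin{lem}
If the Gauss sum of the core is fixed by~$\Gamma$, and its square is up to sign
the dimension of the core, then~$\tau$ is fixed by~$\Gamma$ and
$\tau^2 = \pm n$.
\end{lem}
\begin{pf}
By induction, it suffices to pass from~$H_1$ to~$H$. If~$\tau_1$ is fixed
by~$\Gamma$, so is $\tau = r/\tau_1$, and if $\tau_1^2 = \pm n_1$, then
$\tau^2 = \pm r^2/n_1 = \pm n$.
\qed
\end{pf}

\subsection[The automorphism of the core]{} \label{Autom}
Suppose now that~$R$ is nondegenerate. Then $R' = (\id \ot S)(R_{21})$ is
nondegenerate, too. The maps~$\ell_R$ and~$\ell_{R'}$ are both algebra
isomorphisms and coalgebra antiisomorphisms, so that
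\[\varphi := \ell_{R'} \circ \ell_R^{-1}\]
is a Hopf algebra automorphism of~$H$. By construction, it satisfies
$(\id \ot \varphi)(R) = R'$. It has finite order, because a semisimple Hopf
algebra over~$K$ has only finitely many automorphisms (cf.~\cite{RadAut}).

\begin{prop}
\leavevmode
\begin{enumerate}
\item We have $(\varphi \ot \varphi)(R) = R$.
\item The only simple $H$-module~$X$ with $\varphi X \cong X$ is~$\one$.
\item The only simple Yetter-Drinfel'd module~$Y$ over~$H$ with
$\varphi Y \cong Y$ is~$\one$.
\end{enumerate}
\end{prop}
\begin{pf}
\begin{pflist}
\item
If we interchange the tensor factors in the equation
$(\id \ot \varphi)(R) = R_{21}^{-1}$ and then take inverses, we obtain
$(\varphi \ot \id)(R') = R$. Therefore, we have
$(\varphi \ot \varphi)(R) = (\varphi \ot \id)(R') = R$.

\item
We have $R_{21} R = (\id \ot S)(R')\, R$. The Drinfel'd map therefore sends
$p \in H^*$ to
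\[S(\ell_{R'}(p_{(1)}))\, \ell_R(p_{(2)}) = S(\varphi(h_{(2)}))\, h_{(1)}\]
where $h = \ell_R(p)$. Composing with~$S$, we conclude that
$h \mapsto S(h_{(1)}) \varphi(h_{(2)})$ is bijective. In other words, if we let
$H$ act on itself from the right by
\[x \triangleleft h := S(h_{(1)})\, x\, \varphi(h_{(2)})\]
then $h \mapsto 1 \triangleleft h$ is an isomorphism from the regular right
module to this module. Its space of invariants is consequently one-dimensional.

An element~$x$ is invariant if and only if $hx = x\varphi(h)$ for all $h \in H$.
Indeed, an invariant element satisfies
$hx = h_{(1)} (x \triangleleft h_{(2)}) = x \varphi(h)$, and the converse is
immediate. In the Wedderburn component~$\End(X)$ of~$H$, this equation describes
the $H$-linear maps from~$\varphi^{-1}X$ to~$X$. By Schur's lemma, the dimension
of the space of invariants is the number of simple modules fixed by~$\varphi$.
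This proves the second assertion.

\item
By the first assertion, $\varphi$ maps $X^+ \ot Y^-$ to
$(\varphi X)^+ \ot (\varphi Y)^-$. The third assertion therefore follows from the
second one and~(B).
\qed
\end{pflist}
\end{pf}

\section{The Galois action on the core} \label{Sec:Galois}
\subsection[A smash product]{} \label{Smash}
In this section, $H$ is a semisimple factorizable Hopf algebra with a
nondegenerate R-matrix, $\varphi$ is the automorphism from
Paragraph~\ref{Autom}, and~$\gamma$ is an element of~$\Gamma$. Our goal is to
show that $\varphi X \neq \gamma X$ for all nontrivial simple modules~$X$. We
write $\varphi = \alpha\psi$, where~$\alpha$ and~$\psi$ are powers of~$\varphi$,
the order of~$\alpha$ is a power of~$2$, and the order~$k$ of~$\psi$ is odd. The
factor~$\alpha$ will be treated by counting modulo~$2$, while the factor~$\psi$
is absorbed into the Hopf algebra.

Let $B := H \rtimes \langle g \rangle$ be the smash product, where~$g$ is a
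group-like element of order~$k$ that satisfies $ghg^{-1} = \psi(h)$. It is a
semisimple Hopf algebra, and~$\alpha$ extends to an automorphism of~$B$ that
fixes~$g$. Let~$J$ be the set of simple Yetter-Drinfel'd modules over~$B$.
By~(A), Paragraphs~\ref{ModData} and~\ref{GalAct} apply to~$D(B)$; we write~$\tS$
and~$\tl_W$ for its S-matrix and its characters. The automorphism~$\alpha$ acts
on~$J$, preserves~$\tS$, and commutes with~$\gamma$ and with duality.

We fix a primitive $k$-th root of unity~$\xi$. Let $\omega \in J$ be the
one-dimensional module with trivial coaction on which~$H$ acts trivially and~$g$
acts by~$\xi$. Tensoring with~$\omega$ defines a permutation
$W \mapsto \omega W$ of~$J$ of order~$k$. When we speak of orbits in this
section without further specification, we mean the orbits of this permutation;
an orbit is free if it has~$k$ elements. We define the degree
$\deg W \in \Z_k$ of $W \in J$ by $\tl_W(\omega) = \xi^{\deg W}$, and denote
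by~$J_i$ the set of elements of degree~$i$. Since~$\tl_W$ is a character
and~$\tS$ is symmetric, we have $\deg W^* = -\deg W$ and
\begin{equation} \label{Shift}
\tS_{W, \omega Y} = \xi^{\deg W} \tS_{WY} \qquad \qquad
\tS_{\omega W, Y} = \xi^{\deg Y} \tS_{WY}
\end{equation}

The coalgebra~$B$ is the direct sum of the subcoalgebras~$Hg^j$. By the
Yetter-Drinfel'd condition, the corresponding decomposition of a comodule is
stable under the action. The coaction of $W \in J$ therefore takes its values in
$Hg^j \ot W$ for a single~$j$, and the double braiding of~$W$ and~$\omega$ is
then the scalar~$\xi^j$. In particular, $J_0$ consists of those~$W$ whose
coaction takes values in $H \ot W$. This includes~$\omega$, so that the degree
is constant on orbits by~(\ref{Shift}). Because $\alpha\omega = \omega$ and
$\gamma(\xi) = \xi$, both~$\alpha$ and~$\gamma$ preserve the degree and commute
with $W \mapsto \omega W$.

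\begin{lem}
\leavevmode
\begin{enumerate}
\item
The only free orbit in~$J_0$ that is stable under~$\alpha$ is the orbit
of~$\one$.

\item
For $W, W' \in J$, the sum $\sum_{Y \in J_0} \tl_W(Y) \tl_{W'}(Y^*)$ is nonzero
if and only if~$W$ and~$W'$ lie in the same orbit.
\end{enumerate}
\end{lem}
\begin{pf}
\begin{pflist}
\item
The elements of~$J_0$ are the simple modules over the smash product
$D(H) \rtimes \langle g \rangle$, where~$g$ acts on~$D(H)$ by the automorphism
induced by~$\psi$. By Clifford theory for a cyclic group, such a module has a
free orbit if and only if its restriction to~$D(H)$ is simple, and restriction
is a bijection from the free orbits to the $\psi$-stable simple $D(H)$-modules.
A free orbit that is stable under~$\alpha$ thus corresponds to a simple
$D(H)$-module that is stable under $\varphi = \alpha\psi$. This module is trivial
by Proposition~\ref{Autom}.

\item
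By~(\ref{Shift}), the sum $\sum_{j=0}^{k-1} \tl_{\omega^j W'}(Y^*)$ is equal to
$k \tl_{W'}(Y^*)$ if $Y \in J_0$, and vanishes otherwise. The orthogonality
relations~(\ref{Orth}) for~$D(B)$ now yield
\[k \sum_{Y \in J_0} \tl_W(Y) \tl_{W'}(Y^*)
= \frac{\dim D(B)}{d_W^2}\; |\{ j \in \Z_k \mid \omega^j W' = W \}|\]
which implies the second assertion.
\qed
\end{pflist}
\end{pf}

\subsection[Counting stable orbits]{} \label{Count}
The next lemma contains the decisive congruence. We obtain it in degree~$1$, and
then transport it to degree~$0$ with the S-matrix.

\begin{lem}
\leavevmode
\begin{enumerate}
\item
At most one orbit in~$J_1$ is stable under~$\alpha\gamma$.

\item
The only free orbit in~$J_0$ that is stable under~$\alpha^{-1}\gamma$ is the
orbit of~$\one$.
\end{enumerate}
\end{lem}
\begin{pf}
\begin{pflist}
\item
Suppose that the orbit of $W \in J_1$ is stable under~$\alpha\gamma$, so that
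$\alpha^{-1}W$ and~$\gamma W$ lie in the same orbit. For $Y \in J_0$, we get
from~(\ref{Shift}) and~(\ref{Inertia}) that
\[\tl_W(\alpha Y) = \tl_{\alpha^{-1} W}(Y) = \tl_{\gamma W}(Y)
= \gamma(\tl_W(Y)) \equiv \tl_W(Y) \pmod{\fp}\]
Suppose that $W' \in J_1$ represents a second stable orbit, and consider the
function $f(Y) := \tl_W(Y) \tl_{W'}(Y^*)$ on~$J_0$. Its values are cyclotomic
integers, and we have $f(\alpha Y) \equiv f(Y)$ modulo~$\fp$.

Because~$W$ and~$W'$ both have degree~$1$, we have
$f(\omega Y) = \xi \xi^{-1} f(Y) = f(Y)$, so that~$f$ is a function of the
orbit. If the orbit of~$Y$ is not free, then $\omega^j Y = Y$ for some~$j$ with
$\xi^j \neq 1$, which forces $\tl_W(Y) = 0$. The second part of
Lemma~\ref{Smash} therefore says that the sum of~$f$ over the set of free orbits
in~$J_0$ is zero.

Now~$\alpha$ acts on this set by a permutation of $2$-power order. By the first
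part of Lemma~\ref{Smash}, the orbit of~$\one$ is its only fixed point, so that
all other cycles have even length. On each cycle, $f$ is constant modulo~$\fp$.
We arrive at the contradiction $0 \equiv f(\one) = 1$ modulo~$\fp$, which proves
the first assertion.

\item
Let~$\bD$ be the diagonal matrix with entries~$\xi^{\deg W}$. The
equations~(\ref{Shift}) mean that $\tS \bP_\omega = \bD \tS$ and
$\tS \bD = \bP_\omega^{-1} \tS$. The invertible matrix~$\tS$ therefore restricts
to an isomorphism between the joint eigenspaces
\begin{align*}
U_0 &:= \{ v \in K^J \mid \bD v = v,~\bP_\omega v = \xi v \} \\
U_1 &:= \{ v \in K^J \mid \bD v = \xi v,~\bP_\omega v = v \}
\end{align*}
We have $\tS \bP_\alpha = \bP_\alpha \tS$, and~(\ref{GalSym}) gives
$\tS \bP_\gamma = \bP_\gamma^{-1} \tS$. Consequently, the trace
of~$\bP_{\alpha^{-1}\gamma}$ on~$U_0$ is equal to the trace
of~$\bP_{\alpha\gamma}^{-1}$ on~$U_1$.

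\item
The orbit sums in degree~$1$ form a basis of~$U_1$. The second trace is thus the
number of orbits in~$J_1$ that are stable under~$\alpha\gamma$, which is at
most~$1$. The space~$U_0$ has a basis with one vector for every free orbit
in~$J_0$, supported on this orbit. On a free orbit that it stabilizes,
$\alpha^{-1}\gamma$ acts as a power of~$\omega$, since it commutes
with~$\omega$. But the order of~$\alpha^{-1}\gamma$ is a power of~$2$ and~$k$ is
odd, so it acts there as the identity. The first trace is thus the number of
free orbits in~$J_0$ that are stable under~$\alpha^{-1}\gamma$. As the orbit
of~$\one$ is one of them, there are no others.
\qed
\end{pflist}
\end{pf}

\subsection[Comparison of the two actions]{} \label{Compare}
We can now return from~$B$ to~$H$:

\begin{prop}
If~$X$ is a simple $H$-module with $\varphi X = \gamma X$, then $X = \one$.
\end{prop}
\begin{pf}
\begin{pflist}
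\item
Since~$\varphi$ and~$\gamma$ commute and~$\gamma$ acts with $2$-power order, we
have $\varphi^{2^t} X = X$ for some~$t$. This implies that $\psi X = X$, and
hence that $\alpha X = \gamma X$. In particular, $X$ extends to a $B$-module.
Because~$\psi$ preserves~$R$, the element~$R$ is also an R-matrix for~$B$, and
its coaction turns this extension into an element $\tilde{X} \in J_0$. The orbit
of~$\tilde{X}$ is free, because its restriction~$X^+$ is simple. The
module~$\alpha\tilde{X}$ restricts to~$(\alpha X)^+ = (\gamma X)^+$.

\item
Let $Y \in J_0$. By~(B), its restriction to~$D(H)$ has the form
$\bigoplus_j X_j^+ \ot Y_j^-$. The double braiding of two modules of degree~$0$
depends only on their restrictions, because their coactions take values in~$H$.
Using~(B) again, we find that
\[\tl_{\tilde{X}}(Y) = \sum_j \lambda_X(X_j)\, d_{Y_j} \qquad \qquad
\tl_{\alpha\tilde{X}}(Y) = \sum_j \lambda_{\gamma X}(X_j)\, d_{Y_j}\]
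The second expression arises from the first by applying~$\gamma$. So
$\tl_{\alpha\tilde{X}}$ and~$\tl_{\gamma\tilde{X}}$ agree on~$J_0$, and the
second part of Lemma~\ref{Smash} shows that~$\alpha\tilde{X}$
and~$\gamma\tilde{X}$ lie in the same orbit. This means that the orbit
of~$\tilde{X}$ is stable under~$\alpha^{-1}\gamma$. By Lemma~\ref{Count}, it is
the orbit of~$\one$, and therefore~$X$ is trivial.
\qed
\end{pflist}
\end{pf}

\section{Gauss sums} \label{Sec:Gauss}
\subsection[A weighted determinant]{} \label{WeightDet}
In this paragraph and the next, we keep the assumptions of
Section~\ref{Sec:Galois} on~$H$ and~$\varphi$. For every squarefree positive
integer~$d$, we choose a primitive $d$-th root of unity~$\zeta_d$, and denote by
$V_d \subset K^I$ the eigenspace of~$\bP_\varphi$ for the eigenvalue~$\zeta_d$. A
cycle of~$\varphi$ of length~$l$ contributes one dimension to~$V_d$ if~$d$
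divides~$l$, and nothing otherwise.

\begin{defn}
For an invertible matrix~$\bM$ that commutes with~$\bP_\varphi$, we set
\[\Det(\bM) := \prod_d \det(\bM|_{V_d})^{\mu(d)}\]
where~$\mu$ is the M\"obius function and~$d$ runs over the squarefree positive
integers.
\end{defn}

Only finitely many factors differ from~$1$, and~$\Det$ is multiplicative. The
matrices~$\bS$, $\bT$, $\bC$, and~$\bP_\gamma$ all commute with~$\bP_\varphi$,
since~$\varphi$ preserves~$R$.

\begin{prop}
We have $\Det(\bS) = \tau$ and $\tau^2 = \pm n$. Moreover, we have
$\gamma(\tau) = \Det(\bP_\gamma)\, \tau$ for all $\gamma \in \Gamma$.
\end{prop}
\begin{pf}
\begin{pflist}
\item
If~$\bM$ is diagonal and commutes with~$\bP_\varphi$, its entries are constant
on the cycles of~$\varphi$. The entry belonging to a cycle of length~$l$ occurs
in~$\Det(\bM)$ with the exponent $\sum_{d \mid l} \mu(d)$, which vanishes unless
$l=1$. By Proposition~\ref{Autom}, the only cycle of length~$1$ is~$\{\one\}$.
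Therefore, $\Det(\bM)$ is the entry of~$\bM$ at~$\one$. In particular,
$\Det(\bT) = 1$, and a scalar matrix is mapped to its scalar.

\item
Applying~$\Det$ to the relations~(\ref{ModRel}), we get
$\Det(\bS)^2 = n \Det(\bC)$ and $\Det(\bS)^3 = \tau \Det(\bS)^2$. Since~$\bC$ is
an involution, we have $\Det(\bC) = \pm 1$, and the first two assertions follow.

\item
If we apply~$\gamma$ to all entries of~$\bS$, we obtain~$\bS\bP_\gamma$
by~(\ref{GalSym}). The second relation in~(\ref{ModRel}) therefore implies that
\[(\bS\bP_\gamma\, \gamma(\bT))^3 = \gamma(\tau)\, (\bS\bP_\gamma)^2\]
We have $\Det(\gamma(\bT)) = 1$ by the first step, so that
$\gamma(\tau) = \Det(\bS\bP_\gamma) = \tau \Det(\bP_\gamma)$.
\qed
\end{pflist}
\end{pf}

\subsection[The determinant of the Galois action]{} \label{DetGal}
The remaining determinant can be evaluated with the result of
Section~\ref{Sec:Galois}:

\begin{lem}
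For all $\gamma \in \Gamma$, we have $\Det(\bP_\gamma) = 1$.
\end{lem}
\begin{pf}
\begin{pflist}
\item
The determinant is a product of contributions from the orbits~$\Omega$ of the
abelian group of permutations of~$I$ that is generated by~$\varphi$
and~$\gamma$. The orbit~$\{\one\}$ contributes~$1$. Any other orbit~$\Omega$
consists of a certain number~$s$ of cycles of~$\varphi$, which have a common
length $l>1$ and are permuted cyclically by~$\gamma$. We therefore have
$\gamma^s = \varphi^j$ on~$\Omega$ for some integer~$j$.

\item
For a squarefree divisor~$d$ of~$l$, the space $V_d \cap K^\Omega$ is the direct
sum of~$s$ lines that are permuted cyclically by~$\bP_\gamma$, and
$\bP_\gamma^s$ acts on it as the scalar~$\zeta_d^j$. The determinant
of~$\bP_\gamma$ on this space is consequently $(-1)^{s-1} \zeta_d^j$. Because
$\bP_\gamma$ has $2$-power order, so has~$\zeta_d^j$. As~$d$ is squarefree, this
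means that $\zeta_d^j = 1$ if~$d$ is odd, and $\zeta_d^j = (-1)^j$ if~$d$ is
even. The signs~$(-1)^{s-1}$ cancel, since $\sum_{d \mid l} \mu(d) = 0$. The
contribution of~$\Omega$ is therefore~$(-1)^{j\nu}$, where
\[\nu := \sum_{d \mid l,~d \text{ even}} \mu(d)
= - \sum_{d \mid l,~d \text{ odd}} \mu(d)\]

\item
The integer~$\nu$ vanishes if~$l$ has an odd prime divisor. So the contribution
can differ from~$1$ only if~$l$ is a power of~$2$ and~$j$ is odd. In this case,
$j$ has an inverse~$j'$ modulo~$l$, and we get $\varphi = \gamma^{sj'}$
on~$\Omega$. This contradicts Proposition~\ref{Compare}, applied to
$\gamma^{sj'} \in \Gamma$.
\qed
\end{pflist}
\end{pf}

\subsection[The main theorem]{} \label{Main}
We now drop the assumption that the R-matrix is nondegenerate.

\begin{thm}
Suppose that~$H$ is a semisimple factorizable Hopf algebra over an algebraically
closed field of characteristic zero. Write its dimension in the form
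$n = 2^e m$, where~$m$ is odd. Then~$e$ is even, and the Gauss sums satisfy
\[\tau^2 = (-1)^{(m-1)/2}\, n \qquad \qquad \tau^- = (-1)^{(m-1)/2}\, \tau\]
\end{thm}
\begin{pf}
By Proposition~\ref{WeightDet} and Lemma~\ref{DetGal}, the core of~$H$ satisfies
the hypotheses of Lemma~\ref{CoreDef}. Therefore, we have $\tau^2 = \epsilon n$
for a sign~$\epsilon$, and~$\tau$ is fixed by~$\Gamma$. The second statement
means that~$\tau$ lies in a cyclotomic field generated by a root of unity of odd
order, and the prime~$2$ does not ramify in such a field. If we write
$\epsilon n = t^2 D$ with integers~$t$ and~$D$, where~$D$ is squarefree, then~$2$
does not ramify in~$\Q(\sqrt{D})$, and so $D \equiv 1$ modulo~$4$. In particular,
$D$ is odd, which shows that~$e$ is even. Since~$\epsilon m$ is the product
of~$D$ and an odd square, we also get $\epsilon m \equiv 1$ modulo~$4$, i.e.,
$\epsilon = (-1)^{(m-1)/2}$. Finally, we have $\tau^- = n/\tau = \epsilon\tau$.
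\qed
\end{pf}

For odd~$n$, this is the formula of Sommerh\"auser and Zhu mentioned in the
introduction. Together with Lemma~\ref{Bichar}, the theorem gives the following
description:

\begin{cor}
\leavevmode
\begin{enumerate}
\item
The central charge~$c$ of a complex semisimple factorizable Hopf algebra is
even. More precisely, we have $c \equiv m-1$ modulo~$4$, where~$m$ is the odd
part of the dimension.

\item
A positive integer is the dimension of a semisimple factorizable Hopf algebra if
and only if it contains the prime~$2$ to an even power.

\item
For every semisimple factorizable Hopf algebra, there is a bicharacter on a
finite abelian group that gives a factorizable Hopf algebra with the same
dimension and the same Gauss sum.
\end{enumerate}
\end{cor}

So there are, for example, no semisimple factorizable Hopf algebras in the
dimensions~$8$, $24$, $32$, or~$72$, although pointed modular categories exist
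in every dimension. A modular category with a fiber functor is the module
category of a semisimple factorizable Hopf algebra. The theorem can therefore
also be read as an obstruction: An integral modular category, taken with its
positive dimensions, admits no fiber functor unless its dimension and its Gauss
sum satisfy the conditions stated there.

\subsection[A conjecture]{} \label{Conj}
The third part of the corollary compares only numerical invariants. Recall that
two modular categories~$\mathcal C$ and~$\mathcal D$ are Witt equivalent if
$\mathcal C \boxtimes \mathcal D^{\mathrm{rev}}$ is the Drinfel'd center of a
fusion category (cf.~\cite{DMNO}). We expect that the agreement of the numerical
invariants comes from such an equivalence:

\begin{conj}
The module category of a semisimple factorizable Hopf algebra is Witt equivalent
to the module category of a factorizable Hopf algebra given by a bicharacter on
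a finite abelian group.
\end{conj}

We have no proof of this statement. The proof of Proposition~\ref{Compl} shows
that the Witt classes of~$H$ and~$H_1$ are inverse to each other, so that it
would suffice to treat the core, on which the automorphism from
Paragraph~\ref{Autom} is available.

\end{document}
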